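\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\Om{\Omega}
\def\om{\omega}
\def\Si{\Sigma}
\def\Th{\Theta}
\def\th{\theta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\na{\nabla}
\def\p{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Radial graphs and self-expanders in mean convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that a regular mean convex cone which is not area-minimizing on its mean convex side has a unique smooth self-expander on that side. This self-expander has positive mean curvature and minimizes the weighted area. We give a short proof by solving one scalar elliptic equation on a domain of the sphere. The proof uses no regularity theory for minimizing currents and no asymptotic expansion at infinity.
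\end{abstract}

\maketitle

\section{Introduction}

The singularity of a minimal cone can often be removed by moving the cone to one side. For a regular area-minimizing hypercone, Hardt-Simon \cite{HS} foliated each side by the dilations of a smooth minimal radial graph. Lawson \cite[Problem 5.7]{Bro} asked whether every stable hypercone can be approximated by smooth hypersurfaces of positive mean curvature, and Lin \cite{L1} settled the first cases.

Self-expanders provide such approximations when the cone is not minimizing. They are the hypersurfaces $M$ for which $\sqrt t\,M$ moves by mean curvature, or equivalently the critical points of $\bE=\int e^{|x|^2/4}$. They appeared in the work of Ecker-Huisken \cite{EH} on entire graphs. Ilmanen \cite{Il} constructed $\bE$-minimizing, possibly singular, self-expanders with a prescribed cone at infinity. For mean convex cones, Ding \cite[Theorem 1.1]{D} obtained the following result. It is stated there for $C^{3,\alpha}$-regular cones; $C^3$ is enough here.

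\begin{theorem}\label{main}
Let $C=\p\Om$ be a $C^3$-regular mean convex cone in $\R^{n+1}$ pointing into the domain $\Om$. Suppose that $C$ is not area-minimizing in $\overline\Om$. Then there is a smooth, properly embedded self-expander $M\subset\Om$ with tangent cone $C$ at infinity such that:
\begin{enumerate}
\item $M$ is a radial graph over $\Om\cap\S^n$ with positive mean curvature everywhere, and $\{\sqrt t\,M\}_{t>0}$ foliates $\Om$;
\item $M$ is $\bE$-minimizing in $\overline\Om$;
\item $M$ is the only smooth complete embedded self-expander in $\Om$ with tangent cone $C$ at infinity.
\end{enumerate}
\end{theorem}

The words ``not minimizing'' in \cite{D} have to be read in $\overline\Om$, as they are in \cite{Wa}. Indeed, some minimal cones minimize on one side only \cite{L2}, and Theorem \ref{sharp} below shows that the hypothesis of Theorem \ref{main} is necessary.

The two earlier proofs start from a minimizing current and then exclude its singularities. Ding uses sharp two-sided decay estimates at infinity, maximum principles for singular hypersurfaces and a blow-up argument. He treats minimal, strictly mean convex and general mean convex cones in turn. Z.~Wang \cite{Wa} extended the existence statement, without uniqueness, to cones of arbitrary regularity. He uses level set flow and a Harnack inequality on singular stable minimal hypersurfaces. For strictly mean convex links satisfying a pinching condition, there is also a deformation argument of Bernstein-L.~Wang \cite{BW}.

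In the present proof no singular hypersurface has to be regularized. We write $M=\{e^{f(\th)}\th\}$ and solve
\[
\Delta f-\frac{\na^2f(\na f,\na f)}{1+|\na f|^2}=n+\frac12e^{2f}\quad\text{in }\Om\cap\S^n,\qquad f\to+\infty\ \text{ at the boundary}.
\]
On an inner parallel domain, a multiple of the distance to the boundary is a global barrier, so the Dirichlet problem is solvable. We let these domains exhaust $\Om\cap\S^n$ while the boundary values tend to $+\infty$. Either the graphs collapse onto $C$, which forces $C$ to be minimizing in $\overline\Om$, or they converge smoothly to $M$. Positive mean curvature and the foliation are automatic for a radial graph, and minimality follows from the divergence theorem. Uniqueness follows from the maximum principle, once we know that a competitor becomes flat at infinity. Besides classical elliptic theory and basic facts on perimeter and monotonicity, the only tool is White's local regularity theorem for smooth flows \cite{Wh}, and existence does not need it.

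The individual devices are borrowed. Approximation from inside by mean convex domains occurs in both \cite{D} and \cite{Wa}. The Dirichlet problem for radial graphs goes back to Serrin \cite{Se}, and the arrival time equation is that of Evans-Spruck \cite{ES}. Lemma \ref{arrival}(iii) is a subcalibration argument as in \cite{DP}, and Lemma \ref{barrier} rests on Frankel's second variation argument \cite{Fr}. Lemma \ref{gradient} is Korevaar's method \cite{Ko}, with a cutoff in the height as in \cite{SS}. Lemma \ref{hopf} adapts the Hopf-type argument of Solomon-White \cite{SW}. Stronger forms of Lemma \ref{flat} are in \cite[Section 5]{D} and \cite[Section 3]{BW}.

\medskip
\textbf{Conventions and notation.}
Throughout, $\Om$ is the open cone over a domain $\om\subset\S^n$. The boundary $\p\om$ is a compact embedded $C^3$ hypersurface, whose mean curvature with respect to the inner normal is nonnegative. We write $d=\dist(\cdot,C)$ in $\R^{n+1}$ and $\rho=\dist(\cdot,\p\om)$ in $\om$. The set $\{\rho>s\}$ is denoted by $\om_s$, and the open cone over it by $\Om_s$. The letter $c$ stands for positive constants whose value may change. We assume $n\ge2$ until Section \ref{curves}, which deals with curves.

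A hypersurface $\Si$ has \emph{tangent cone $C$ at infinity} if the area measures of $r^{-1}\Si$ converge, as Radon measures, to that of $C$ as $r\to\infty$. This is implied by the multiplicity one varifold convergence used in \cite{D}. A complete self-expander with this property is proper: its area is locally finite, while intrinsic unit balls centered in a bounded set have a uniform lower area bound by monotonicity.

\section{Preliminaries and notation}

A hypersurface $\Si$ is a self-expander if its mean curvature vector equals $\frac12x^\perp$. For a $C^2$ function $\phi$ defined near such a $\Si$, we have
\begin{equation}\label{L}
\cL\phi:=\Delta_\Si\phi+\tfrac12\lan x,\na_\Si\phi\ran=\tr_\Si D^2\phi+\tfrac12\lan x,D\phi\ran .
\end{equation}
This is nonnegative at an interior local minimum of $\phi|_\Si$, and nonpositive at an interior local maximum.

Put $A(r)=\cH^n(\Si\cap B_r)$, where $\Si$ is proper and has no boundary in $B_r$. The divergence theorem and the coarea formula give, for almost every $r$,
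\begin{equation}\label{mono}
nA(r)+\frac12\int_{\Si\cap B_r}|x^\perp|^2=\int_{\Si\cap\p B_r}|x^\top|\le rA'(r).
\end{equation}
So $r^{-n}A(r)$ is nondecreasing. If $\Si\subset\overline B_R$ is compact with $\p\Si\subset\p B_R$, the divergence theorem also gives $n\cH^n(\Si)\le R\,\cH^{n-1}(\p\Si)$.

The boundary $\p\om$ is connected \cite{Fr,La}. Otherwise a shortest geodesic in $\overline\om$ between different components would have negative second variation along some parallel field.

Fix $\kappa\in(0,1)$ so small that $\Om$ contains a ball of radius $\kappa|p|$ tangent to $C$ at each $p\in C\setminus\{0\}$, and $d$ is $C^2$ on $\{x\in\overline\Om:d<\kappa|x|\}$. On this set,
\[
\lan x,Dd\ran=d,\qquad D^2d(Dd,\cdot)=0,\qquad |D^2d|\le \frac c{|x|},\qquad \Delta d=-\sum_i\frac{k_i}{1-k_id}\le0,
\]
where $k_i$ are the principal curvatures of $C$ at the nearest point. Hence on any self-expander in this set,
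\begin{equation}\label{Ld}
\left|\cL d-\Delta d-\tfrac12d\right|\le c|x|^{-1}|\na_\Si d|^2 .
\end{equation}

For a set $F$ of locally finite perimeter, let
\[
\bP_r(F)=\int_{B_r}|D\chi_F|,\qquad \bE_r(F)=\int_{B_r}e^{|x|^2/4}|D\chi_F| .
\]
For $G\subset\Om$, we call $\p G$ \emph{$\bE$-minimizing in $\overline\Om$} if $\bE_r(G)\le\bE_r(F)$ whenever $F\subset\Om$ and $F\triangle G\Subset B_r$. \emph{Area-minimizing in $\overline\Om$} is defined in the same way with $\bP_r$. Allowing integral currents in $\overline\Om$ as competitors gives the same notions. Indeed, such a competitor is the boundary of an integer-valued $BV_{loc}$ function $v$ which equals $\chi_G$ outside a compact set. By the constancy theorem $v=0$ outside $\overline\Om$, and $F=\{v\ge1\}$ satisfies $|D\chi_F|\le|Dv|$.

\section{Geometry of radial self-expanders}

\subsection{The arrival time function}
For a function $f$ on a domain of $\S^n$, set
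\[
W=\sqrt{1+|\na f|^2},\qquad Qf=\Delta f-W^{-2}\na^2f(\na f,\na f),\qquad \beta(t)=n+\tfrac12e^{2t}.
\]
On the open cone $U$ over this domain, define
\[
u(x)=|x|^2e^{-2f(\th)},\qquad \nu=\frac{Du}{|Du|}=\frac{\th-\na f}{W},\qquad\text{where } \th=\frac x{|x|}.
\]
Then $|Du|=2|x|e^{-2f}W>0$ and $\div\nu=(n-Qf)/(|x|W)$. Therefore the equation
\begin{equation}\label{eqf}
Qf=\beta(f)
\end{equation}
is equivalent to
\begin{equation}\label{equ}
|Du|\div\nu=\Delta u-D^2u(\nu,\nu)=-1 .
\end{equation}
Suppose that these equations hold. Since $\lan x,Du\ran=2u$, the mean curvature of a level set of $u$ with respect to $\nu$ is
\begin{equation}\label{H}
\frac1{|Du|}=\frac{\lan x,\nu\ran}{2u}>0 .
\end{equation}
So the radial graph $\{e^{f(\th)}\th\}=\{u=1\}$ is a self-expander with positive mean curvature, and its dilations $\{u=t\}$ foliate $U$.

\begin{lemma}\label{arrival}
Let $u$ be as above and satisfy \eqref{equ} in $U$, and let $K=\{u>1\}$.
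\begin{enumerate}
\item[(i)] If $\Si$ is a self-expander, then $u\le1$ at any interior local maximum of $u|_\Si$, and $u\ge1$ at any interior local minimum.
\item[(ii)] If $B_a(y)\subset U$, then $4n\,u(x)\ge a^2-|x-y|^2$ on $B_a(y)$. If $U=\Om$, then
\begin{equation}\label{decay}
d\le c/|x|\qquad\text{on }\{u\le1\}.
\end{equation}
\item[(iii)] If $K\cap B_r\Subset U$ and $F\triangle K\Subset U\cap B_r$, then $\bE_r(K)\le\bE_r(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a critical point of $u|_\Si$ the normal of $\Si$ is $\pm\nu$. So $\cL u=-1+u$ there, by \eqref{L} and \eqref{equ}.

(ii) We may assume $\overline B_a(y)\subset U$. At an interior minimum of $u-(a^2-|x-y|^2)/4n$, the trace of $D^2u$ over $\nu^\perp$ would be at least $-\frac12$, contrary to \eqref{equ}. So the minimum lies on $\p B_a(y)$, where it is positive.

Now let $U=\Om$. If $d(x)\ge\kappa|x|/2$, use the ball $B_{d(x)}(x)$. Otherwise use the interior ball of radius $\kappa|p|\ge\kappa|x|/2$ tangent to $C$ at the nearest point $p$. In both cases $8n\,u\ge\kappa|x|d$, which gives \eqref{decay}.

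(iii) The field $Y=e^{|x|^2/4}\nu$ satisfies $\div Y=e^{|x|^2/4}(u-1)/|Du|$. Thus $(\chi_F-\chi_K)\div Y\le0$. Since $\nu$ is the inner normal of $K$,
\[
\bE_r(F)-\bE_r(K)\ge\int_{B_r}\lan Y,D\chi_F-D\chi_K\ran=-\int(\chi_F-\chi_K)\div Y\ge0 .\qedhere
\]
\end{proof}

\subsection{A priori estimates and the Dirichlet problem}
From now on $s>0$ is so small that $\p\om_s$ is a $C^3$ hypersurface.

\begin{lemma}\label{barrier}
Let $f\in C^2(\om_s)\cap C(\overline\om_s)$ satisfy $Qf\le\beta(f)$ in $\om_s$ and $f\ge a$ on $\p\om_s$. Then
\[
f\ge a-\La(\rho-s)\quad\text{in }\om_s,\qquad\text{where }\La=\frac{\beta(a)}{(n-1)s}.
\]
\end{lemma}

\begin{proof}
If not, $f+\La(\rho-s)$ has a minimum at some $\th_0\in\om_s$ with $f(\th_0)<a$. Put $\ell=\rho(\th_0)>s$ and $\phi=\ell+(f(\th_0)-f)/\La$. Then $\phi\le\rho$, with equality at $\th_0$.

Let $\gamma:[0,\ell]\to\overline\om$ be a shortest geodesic from $\p\om$ to $\th_0$. We have $\phi(\gamma(t))\le t$ for $t$ near $\ell$, with equality at $\ell$. So $\lan\na\phi,\gamma'\ran=1$ and $\na^2\phi(\gamma',\gamma')\le0$ at $\th_0$.

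Let $e_1,\dots,e_{n-1}$ be parallel orthonormal fields normal to $\gamma$. Vary $\gamma$ in the direction $e_i$, keeping the initial point on $\p\om$ and moving the endpoint along a geodesic. The length of each curve is at least the value of $\phi$ at its endpoint. Hence the first and second variation formulas give, at $\th_0$,
\[
\lan\na\phi,e_i\ran=0,\qquad \sum_i\na^2\phi(e_i,e_i)\le-(n-1)\ell-H_{\p\om}(\gamma(0))\le-(n-1)\ell .
\]
Thus $\na f(\th_0)=-\La\gamma'$, and
\[
Qf(\th_0)=-\La\Big(\sum_i\na^2\phi(e_i,e_i)+\frac{\na^2\phi(\gamma',\gamma')}{1+\La^2}\Big)\ge(n-1)\La\ell>\beta(a)>\beta(f(\th_0)).
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{gradient}
Let $f\in C^\infty(\om_s)\cap C^1(\overline\om_s)$ solve $Qf=\sigma\beta(f)$, where $\sigma\in[0,1]$. Then $W$ attains its maximum on $\p\om_s$. Moreover, if $f>b$ on $\p\om_s$ and $\tau=2\beta(b)$, then
\[
\big(e^{-\tau f}-e^{-\tau b}\big)W\le\sqrt2\,e^{-\tau\min f}\qquad\text{on }\{f<b\}.
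\]
\end{lemma}

\begin{proof}
We work on the graph $\Gamma=\{t=f(\th)\}$ in $\S^n\times\R$, with upward unit normal $\xi$. Let $\Th=\lan\xi,\p_t\ran=1/W$. The mean curvature of $\Gamma$ is $h=Qf/W=\sigma\beta(t)\Th$. Since $\p_t$ is parallel, we have the standard identities
\[
|\na t|^2=1-\Th^2,\qquad \Delta_\Gamma t=h\Th,\qquad
\Delta_\Gamma\Th+\lan\na h,\na t\ran+\big(|A_\Gamma|^2+\mathrm{Ric}(\xi,\xi)\big)\Th=0 .
\]
Set $L=\Delta_\Gamma+\sigma\beta(t)\lan\na t,\na\,\cdot\,\ran$. As $\beta'>0$ and $\mathrm{Ric}\ge0$, these identities give
\[
Lt=\sigma\beta(t),\qquad L\Th\le0 .
\]
The first assertion follows from the maximum principle.

For the second, let $\eta=e^{-\tau t}-e^{-\tau b}$. A positive maximum $m$ of $\eta/\Th$ is attained at an interior point with $t<b$. There $\eta-m\Th$ has a maximum, so
\[
\tau e^{-\tau t}\big(\tau|\na t|^2-\sigma\beta(t)\big)=L\eta\le mL\Th\le0 .
\]
Hence $|\na t|^2\le\frac12$, that is, $W\le\sqrt2$ at this point. So $m\le\sqrt2\max\eta$.
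\end{proof}

\begin{lemma}\label{dirichlet}
For every $k\in\R$, equation \eqref{eqf} has a solution $f\in C^\infty(\om_s)\cap C^{2}(\overline\om_s)$ with $f=k$ on $\p\om_s$. It satisfies $f\le k$.
\end{lemma}

\begin{proof}
We apply the continuity method in $C^{2,\alpha}(\overline\om_s)$ to the problems $Qf=\sigma\beta(f)$, $f|_{\p\om_s}=k$, for $\sigma\in[0,1]$. The constant $k$ solves the problem for $\sigma=0$. The linearized operator has zeroth order coefficient $-\sigma\beta'(f)\le0$, so the set of solvable $\sigma$ is open.

Every solution has $Qf\ge0$. By the maximum principle and Lemma \ref{barrier},
\[
k-\La(\rho-s)\le f\le k .
\]
Hence $|\na f|\le\La$ on $\p\om_s$, and then on $\om_s$ by Lemma \ref{gradient}. For a quasilinear elliptic equation, a $C^1$ bound implies a H\"older bound for the gradient, both in the interior and up to a $C^2$ boundary with $C^2$ data \cite[Theorems 13.6, 13.7]{GT}. We apply this in stereographic coordinates. The Schauder estimates then show that the set of solvable $\sigma$ is closed.
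\end{proof}

\section{Asymptotic analysis}

In this section $\Si\subset\Om$ is a smooth, properly embedded self-expander with tangent cone $C$ at infinity. We only need qualitative information about its end.

For a hypersurface $S$, let $\cG(S;y,t)=(4\pi t)^{-n/2}\int_Se^{-|x-y|^2/4t}$. The Gaussian density ratios of a flow $S_t$ at $(y,t_0)$ are the numbers $\cG(S_t;y,t_0-t)$ for $t<t_0$. By Huisken's formula \cite{Hu} they are nonincreasing in $t$, and they are constant only if the flow shrinks self-similarly to $(y,t_0)$.

White's theorem \cite[Section 3]{Wh} provides $\ep>0$, depending only on $n$ and a H\"older exponent $\alpha$, with the following property. Suppose that a smooth proper mean curvature flow has density ratios at most $1+\ep$ at all points of an open set of space-time, and at all scales below the parabolic distance to the boundary of that set. Then near each of its points in the set, the flow is a single graph with bounded $C^{2,\alpha}$ norm, on a scale comparable to that distance.

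\begin{lemma}\label{flat}
If $x_j\in\Si$ and $|x_j|\to\infty$, then $d(x_j)\to0$, and a subsequence of $\Si-x_j$ converges smoothly, with multiplicity one, to a hyperplane.
\end{lemma}

\begin{proof}
The flow $\Si_t=\sqrt t\,\Si$ tends to $C$ as $t\to0$, and $\cH^n(\Si_t\cap B_r)\le\cH^n(C\cap B_r)$ by \eqref{mono}. So Huisken's formula gives
\[
\cG(\Si_t;y,t_0-t)\le\cG(C;y,t_0)=\cG(C;y/\sqrt{t_0},1)\qquad\text{for }0<t<t_0 .
\]
The cone $C$ has bounded area ratios and becomes flat at infinity. Therefore
\[
\cG(C;y,1)=e^{-d(y)^2/4}+o(1)\qquad\text{as }|y|\to\infty .
\]
Taking $y=x_j$, $t_0=1$ and $t\to1$, we get $1\le e^{-d(x_j)^2/4}+o(1)$. So $d(x_j)\to0$.

The same two formulas show that the flows $\Si_t-x_j$ have density ratios at most $1+o(1)$, uniformly for centers in compact subsets of $\R^{n+1}\times(0,\infty)$. By White's theorem, a subsequence converges smoothly and with multiplicity one. The limit flow passes through $(0,1)$ and has density ratios at most $1$. Its ratios at $(0,1)$ are thus identically $1$, so it shrinks self-similarly to that point. Since it is smooth there, it is a static hyperplane for $t\le1$.
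\end{proof}

\begin{lemma}\label{lower}
If \eqref{eqf} has a solution on all of $\om$, then the corresponding function $u$ satisfies $u\ge1$ on $\Si$.
\end{lemma}

\begin{proof}
By the Jordan-Brouwer separation theorem, $\Si=\p G$ for a closed set $G$ which is the closure of its interior and does not contain $0$. The set $\R^{n+1}\setminus\Om$ is connected, contains $0$ and misses $\Si$. Hence $G\subset\Om$.

Let $d_\Si=\dist(\cdot,\Si)$. A segment from $G$ to $C$ must cross $\Si$, so \eqref{decay} gives
\begin{equation}\label{dSi}
d_\Si\le d\le c/|x|\qquad\text{on }G\cap\{u\le1\}.
\end{equation}
Take any $R>c$ with $G\cap B_R\ne\emptyset$. By Lemma \ref{flat}, if $R$ is large enough, then $d_\Si$ is smooth near each point with $|x|\ge R$ and $0<d_\Si<1$. Moreover, the principal curvatures $k_i$ of $\Si$ at the nearest point satisfy
\begin{equation}\label{small}
\sum_i\frac{k_i^2}{1-k_id_\Si}<\frac12 .
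\end{equation}
Let $\la>0$ be the minimum of $u$ on $G\cap\overline B_R$. It suffices to prove $\la\ge1$. Suppose $\la<1$.

We claim that $u\ge\la$ on all of $G$. If not, then by \eqref{dSi} the function $d_\Si$ has a positive maximum $\delta$ on $G\cap\{u\le\la\}$. It is attained at an interior point $y$ of $G$. We have $|y|\ge R$, since otherwise the points $(1-\ep)y$ would contradict the choice of $\la$. Hence $\delta<1$, and $d_\Si$ is smooth near $y$. As $|Dd_\Si|=1$, maximality forces $u(y)=\la$ and $Dd_\Si(y)=\nu(y)$.

The nearest point of $\Si$ is $y-\delta\nu$, and the normal of $\Si$ there is $\nu=\nu(y)$. So the self-expander equation reads $\sum k_i=\frac12(\lan y,\nu\ran-\delta)$. The restriction of $d_\Si$ to $S=\{u=\la\}$ has a local maximum at $y$. Using \eqref{H} we obtain
\begin{align*}
0\ge\Delta_Sd_\Si(y)&=-\sum_i\frac{k_i}{1-k_i\delta}+\frac{\lan y,\nu\ran}{2\la}\\
&=\frac12\Big(\frac1\la-1\Big)\lan y,\nu\ran+\delta\Big(\frac12-\sum_i\frac{k_i^2}{1-k_i\delta}\Big).
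\end{align*}
The last line is positive by \eqref{H} and \eqref{small}. This contradiction proves the claim.

Thus $\la$ is the minimum of $u$ on $G$. Since $Du\ne0$, it is attained on $\p G=\Si$. Lemma \ref{arrival}(i) now gives $\la\ge1$, contrary to our assumption.
\end{proof}

\section{Existence and uniqueness of self-expanders}

\subsection{Limits of the Dirichlet solutions}
Let $f_s$ be a solution from Lemma \ref{dirichlet} with boundary value $k=1/s$. Denote its arrival time function by $u_s$, and set $K_s=\{u_s>1\}$. Its radial graph $M_s$ is a compact self-expander in $\Om\cap\overline B_{e^{1/s}}$ with boundary $e^{1/s}\p\om_s$. By \eqref{mono} and the inequality following it,
\begin{equation}\label{area}
\cH^n(M_s\cap B_r)\le\frac{r^n}{n}\cH^{n-1}(\p\om_s)=(1+o(1))\,\cH^n(C\cap B_r)\qquad\text{as }s\to0 .
\end{equation}
By Lemma \ref{arrival}(ii), the $f_s$ are uniformly bounded above on each compact subset of $\om$ as $s\to0$.

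From now on $s\to0$ along a sequence, chosen so that the area measures of $M_s$ converge to a Radon measure $\mu$ and the sets $M_s$ converge to a closed set $Z\subset\overline\Om$. The latter means that each point of $Z$ is a limit of points $x_s\in M_s$, and that $Z$ contains all accumulation points of such sequences.

\begin{lemma}\label{hopf}
Either $C\subset Z$, or $Z$ does not meet $C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose that neither holds. Since $C\setminus\{0\}$ is connected, $Z\cap C$ has a relative boundary point $p_0\ne0$ in $C$. Choose $a>0$ so small that \eqref{Ld} applies in $B_{2a}(p_0)$, and that for all $p,q\in C\cap B_{2a}(p_0)$ the projection of $p-q$ to $T_pC$ has length at least $|p-q|/2$. Pick $q\in C\setminus Z$ with $|q-p_0|<a$, and let $b=\dist(q,Z)>0$. Set
\[
\psi=e^{-\tau|x-q|^2}-e^{-\tau a^2},\qquad\text{where $\tau>0$ satisfies}\quad \tau^2b^2-2n\tau-\tau a(|q|+a)>\tfrac12 .
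\]

Fix $\ep>0$. For small $s$, the function $d-\ep\psi$ is negative at some point of $M_s$ near $p_0$, and positive on $M_s\cap\p B_a(q)$. So it has a negative interior minimum on $M_s\cap\overline B_a(q)$. At that point $d<\ep\psi$ and $|\na_{M_s}d|=O(\ep)$. By \eqref{Ld} and $\Delta d\le0$,
\[
\ep\cL\psi\le\cL d\le\tfrac12\ep\psi+O(\ep^2).
\]
On the other hand, \eqref{L} gives
\[
\cL\psi=e^{-\tau|x-q|^2}\big(4\tau^2|(x-q)^\top|^2-2n\tau-\tau\lan x,x-q\ran\big).
\]
Let $\ep\to0$ and $s=s(\ep)\to0$. Along a subsequence, the minimum points tend to some $p\in Z\cap C$ with $b\le|p-q|\le a$. The tangent planes tend to $T_pC$, because $|\na_{M_s}d|\to0$. In the limit we get $\tau^2b^2-2n\tau-\tau a(|q|+a)\le\frac12$, contrary to the choice of $\tau$.
\end{proof}

\begin{lemma}\label{collapse}
If $C\subset Z$, then $f_s\to-\infty$ pointwise in $\om$, and $C$ is area-minimizing in $\overline\Om$.
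\end{lemma}

\begin{proof}
The mean curvature of $M_s$ is at most $|x|/2$. By the monotonicity formula for bounded mean curvature \cite[Section 17]{S}, the $n$-dimensional lower density of $\mu$ is therefore at least $1$ at each point of $Z$. The density comparison theorem \cite[Theorem 3.2]{S} gives $\mu(C\cap B_r)\ge\cH^n(C\cap B_r)$, while \eqref{area} gives $\mu(B_r)\le\cH^n(C\cap B_r)$. So $\mu$ vanishes off $C$, and hence $Z=C$.

For $\th\in\om$ the sequence $f_s(\th)$ is bounded above, and a finite accumulation value would produce a point of $Z$ in $\Om$. Thus $f_s(\th)\to-\infty$, and $\chi_{K_s}\to\chi_\Om$ in $L^1_{loc}$.

Let $F\subset\Om$ with $\Om\setminus F\Subset B_r$. If $e^{1/s}>r$, then $K_s\cap B_r\Subset\Om_s$, and Lemma \ref{arrival}(iii) gives $\bE_r(K_s)\le\bE_r(K_s\cap F)$. Combine this with the standard inequality
\[
\bE_r(K_s\cup F)+\bE_r(K_s\cap F)\le\bE_r(K_s)+\bE_r(F).
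\]
We get $\bE_r(K_s\cup F)\le\bE_r(F)$, so $\bE_r(\Om)\le\bE_r(F)$ by lower semicontinuity. Applying this to $\ep F$ in $B_{\ep r}$ yields $\bP_r(\Om)\le e^{\ep^2r^2/4}\bP_r(F)$. Now let $\ep\to0$.
\end{proof}

\begin{lemma}\label{converge}
If $Z$ does not meet $C\setminus\{0\}$, then a subsequence of $f_s$ converges locally smoothly to a solution $f$ of \eqref{eqf} on $\om$. Its radial graph $M$ is properly embedded, has tangent cone $C$ at infinity, and is $\bE$-minimizing in $\overline\Om$.
\end{lemma}

\begin{proof}
The compact set $\p\om=C\cap\S^n$ misses $Z$. So there is a small $\delta>0$ such that, for small $s$, the function $f_s$ has no zero in the collar $\{s\le\rho\le\delta\}$. As $f_s>0$ on $\p\om_s$, it is positive in the whole collar. Lemma \ref{barrier} on $\om_\delta$ then gives
\[
f_s\ge-\frac{\pi\beta(0)}{(n-1)\delta}\qquad\text{on }\om_s .
\]
On a compact subset of $\om$ we also have $f_s\le b-1$, for some $b$ independent of $s$. Once $1/s>b$, Lemma \ref{gradient} bounds $|\na f_s|$ uniformly on that subset. The interior estimates quoted in Lemma \ref{dirichlet} give smooth subconvergence to a solution $f$.

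The lower bound shows that $0\notin Z$, so $Z\subset\Om$. Since $\overline M\subset Z$ and $M=\{u=1\}$ is closed in $\Om$, the graph $M$ is closed in $\R^{n+1}$. Consequently $K=\{u>1\}$ has boundary $M$, and $\overline K\subset\Om$.

The sets $r^{-1}K=\{u>r^{-2}\}$ increase to $\Om$ as $r\to\infty$. By \eqref{area}, $\bP_R(r^{-1}K)\le\bP_R(\Om)$ for all $R$. Together with lower semicontinuity, this shows that $r^{-1}M$ converges to $C$ as a current and as a measure. By Reshetnyak's theorem it also converges as a varifold.

Finally, let $F\subset\Om$ with $F\triangle K\Subset B_r$. Remove a small ball about $0$ from $F$. Then flow the result for a short time by a vector field which is compactly supported in $B_r\setminus\overline K$ and points into $\Om$ along $C$, strictly so where $F$ touches $C$. This changes $\bE_r(F)$ by an arbitrarily small amount and arranges that $F\triangle K\Subset\Om\cap B_r$. Lemma \ref{arrival}(iii) gives $\bE_r(K)\le\bE_r(F)$.
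\end{proof}

\subsection{Proof of Theorem \ref{main}}
The cone $C$ is not area-minimizing in $\overline\Om$. So Lemmas \ref{hopf} and \ref{collapse} show that $Z$ misses $C\setminus\{0\}$. Lemma \ref{converge} and \eqref{H} then provide $M=\{u=1\}$ with properties (1) and (2).

Let $\Si\subset\Om$ be any smooth complete embedded self-expander with tangent cone $C$ at infinity. By Lemma \ref{flat}, $d$ is bounded on $\Si$. Since $d\ge|x|\sin s$ on $\overline\Om_s$, the set $\Si\cap\overline\Om_s$ is compact and lies in $B_{c/s}$. Hence for small $s$ we have $u_s=|x|^2e^{-2/s}<1$ on $\Si\cap\p\Om_s$. Lemma \ref{arrival}(i) gives
\begin{equation}\label{upper}
u_s\le1\qquad\text{on }\Si\cap\Om_s .
\end{equation}
Letting $s\to0$, we get $u\le1$ on $\Si$. Lemma \ref{lower} gives $u\ge1$ on $\Si$. So $\Si$ is a nonempty open and closed subset of the connected hypersurface $M$, that is, $\Si=M$. \qed

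\subsection{Area-minimizing cones}
The next result is not used in the proof above. It only shows that the hypothesis is the right one; compare \cite[Section 6.2]{D}.

\begin{theorem}\label{sharp}
If $C$ is area-minimizing in $\overline\Om$, then $\Om$ contains no smooth complete embedded self-expander with tangent cone $C$ at infinity.
\end{theorem}

\begin{proof}
Suppose that there is one. Then \eqref{upper} holds and prevents $f_s\to-\infty$. So Lemmas \ref{hopf}--\ref{converge} produce $M=\{u=1\}$.

Inward variations show that $C$ is minimal, so $|\Delta d|\le cd/|x|^2$ near $C$. Fix a large $R$, and choose $a$ so that $\phi=a|x|^{-n}\ge d$ on $M\cap\overline B_R$. We claim that $d\le\phi$ on all of $M$. Otherwise, by \eqref{decay}, $d-\phi$ has a positive maximum on $M$ at a point with $|x|>R$. There $|\na_Md|=|\na_M\phi|\le nd/|x|$. For $R$ large, \eqref{Ld} gives $\cL d>0$ at this point, while $\cL\phi\le(c|x|^{-2}-\frac n2)\phi<0$. This is impossible at a maximum.

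By scaling, $d\le a|x|^{-n}$ on $\{u\le1\}$. Hence $\cH^n(\{u\le1\}\cap\p B_r)\le c/r$. On the other hand, integrating \eqref{mono} from $r$ to $\infty$ gives
\[
\cH^n(M\cap B_r)\le\cH^n(C\cap B_r)-\frac1{2n}\int_{M\cap B_r}|x^\perp|^2 .
\]
The last integral is nondecreasing in $r$ and eventually positive. So for large $r$ the set $F=\{u>1\}\cup(\Om\setminus B_r)$ satisfies $\bP_{2r}(F)<\bP_{2r}(\Om)$, a contradiction.
\end{proof}

\subsection{Self-expanding curves}\label{curves}
For $n=1$ both theorems follow by integration. Here $\Om$ is a sector, and $C$ fails to be minimizing in $\overline\Om$ exactly when the angle of $\Om$ is less than $\pi$.

Along a self-expanding curve, $|x^\perp|e^{|x|^2/4}$ is constant. So a complete one which misses the origin is determined up to rotation by $r_0=\min|x|>0$. It is a radial graph over an arc of length
\[
2\int_1^\infty\frac{dt}{t\sqrt{t^2e^{r_0^2(t^2-1)/2}-1}},
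\]
and its tangent cone at infinity consists of the two rays through the ends of this arc. The length decreases strictly and continuously from $\pi$ to $0$ as $r_0$ runs over $(0,\infty)$. A self-expander with tangent cone $C$ has only two ends, hence one component. Therefore $\Om$ contains exactly one such self-expander if its angle is less than $\pi$, and none otherwise. Properties (1) and (2) follow from \eqref{H} and from the last paragraph of the proof of Lemma \ref{converge}, both of which hold for $n=1$.

\end{document}
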